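\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[The sharp range of the dimension-free Gehring-Hayman inequality]
{The sharp range of the dimension-free Gehring-Hayman inequality for quasiconformal mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heinonen and Rohde proved the Gehring-Hayman inequality for every domain in $\R^n$ that is $K$-quasiconformally equivalent to a $c$-uniform domain, with a constant depending on $n$, $K$ and $c$.

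We show that: 1) the constant can be chosen independently of $n$, for quasigeodesics as well; 2) it is also independent of $K$ in the exponentially large range $K\le\exp(\kappa n/c^3)$; 3) for large $c$ this range is optimal up to the value of the absolute constant $\kappa$, since for $K=\exp(Cn/c^3)$ the constant can be exponentially large in $n$.

Our examples also show that the dimension-free inequality stated by Guo, Huang and Wang for all coarsely quasihyperbolic mappings is false in that generality, and that uniform domains cannot be replaced by inner uniform domains even when $K\to1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

\subsection{Background}
Gehring and Hayman \cite{GH} discovered that a hyperbolic geodesic of a simply connected plane domain is never much longer than any other curve with the same end points. In higher dimensions the role of the hyperbolic metric is played by the \emph{quasihyperbolic metric} of a domain $D\subsetneq\R^n$,
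\[
k_D(x,y)=\inf_\gamma\ell_k(\gamma),\qquad \ell_k(\gamma)=\int_\gamma\frac{|dz|}{d_D(z)},
\]
where $d_D(z)=\operatorname{dist}(z,\partial D)$ and $\gamma$ joins $x$ to $y$ in $D$. The role of the disk is played by the uniform domains of Martio and Sarvas \cite{MS}. In this form the inequality is a basic tool in the uniformization theory of Bonk, Heinonen and Koskela \cite{BHK}.

\begin{defn}
A domain $G\subsetneq\R^n$ is \emph{$c$-uniform}, $c\ge1$, if any $x,y\in G$ are the end points of a curve $\gamma\subset G$ such that
\begin{enumerate}
\item $\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le c\,d_G(z)$ for every $z\in\gamma$;
\item $\ell(\gamma)\le c|x-y|$.
\end{enumerate}
It is \emph{$c$-inner uniform} if this holds with $|x-y|$ replaced by the infimum of the lengths of the curves joining $x$ to $y$ in $G$.
\end{defn}

A homeomorphism is \emph{$K$-quasiconformal} if its inner and outer dilatations are both at most $K$; see \cite{V1}.

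\begin{Thm}[{\cite[Theorem 1.1]{HR}}]\label{A}
There is a constant $b=b(n,K,c)$ with the following property. If $D\subsetneq\R^n$ is a $K$-quasiconformal image of a $c$-uniform domain, then $\ell(\vartheta)\le b\,\ell(\gamma)$ for every quasihyperbolic geodesic $\vartheta$ of $D$ and every curve $\gamma\subset D$ with the same end points.
\end{Thm}

Heinonen and Rohde asked about an extension to infinite dimensions \cite[Remark 2.25]{HR}, which raises the question whether $b$ has to depend on $n$. Local distortion estimates independent of $n$ are known. They are due to Anderson, Vamanamurthy and Vuorinen \cite{AVV} for fixed $K$, and to Bian and Cui \cite{BC} for fixed $K^{1/(n-1)}$.

The closest earlier work is that of Guo, Huang and Wang \cite[Theorems 1.3--1.6]{GHW}. They state a dimension-free Gehring-Hayman inequality for quasigeodesics in every domain that is homeomorphic to a uniform domain by a \emph{coarsely quasihyperbolic} mapping, that is, by a quasi-isometry of the quasihyperbolic metrics. Together with the local estimates, this would remove $n$ from Theorem \ref{A}. However, Theorem \ref{t3} below contradicts their statement, so the question needs a different approach. We answer it, and we determine how large the dilatation may be.

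\subsection{Main results}
Throughout, $n\ge2$, and $\kappa>0$ and $C_*\ge3$ are absolute constants.

\begin{defn}
An arc $\vartheta\subset D$ is a \emph{$c_0$-quasigeodesic}, $c_0\ge1$, if $\ell_k(\vartheta[u,v])\le c_0k_D(u,v)$ whenever $u,v\in\vartheta$.
\end{defn}

\begin{thm}\label{t1}
Let $D\subsetneq\R^n$ be a $K$-quasiconformal image of a $c$-uniform domain. Then
\[
\ell(\vartheta)\le b\,\ell(\gamma)
\]
for every $c_0$-quasigeodesic $\vartheta$ of $D$ and every curve $\gamma\subset D$ with the same end points, where $b=b(K,c,c_0)$ does not depend on $n$.
\end{thm}

In fact $K$ may grow exponentially with the dimension.

\begin{thm}\label{t2}
In the situation of Theorem \ref{t1}, suppose that
\[
K\le\exp(\kappa n/c^3).
\]
Then $b$ can be chosen to depend only on $c$ and $c_0$. If moreover $n\ge C_*c^6\log(2c)$, then every $c_0$-quasigeodesic $\vartheta$ of $D$ with end points $x,y$ satisfies
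\[
\ell(\vartheta)\le\exp\big(C_*cc_0\log^2(2cc_0)\big)\,|x-y|.
\]
\end{thm}

A mapping that is $M$-bi-Lipschitz in the quasihyperbolic metrics is $M^{2(n-1)}$-quasiconformal. Hence Theorem \ref{t2} applies to such mappings when $M\le1+\kappa/(2c^3)$.

The exponent $n/c^3$ is optimal in both variables. Beyond it the constant jumps from bounded to exponentially large.

\begin{thm}\label{t3}
Let $c\ge C_*$ and $n\ge C_*\log c$. There are a $c$-uniform domain $G\subset\R^n$ and a $K$-quasiconformal mapping $f:G\to D$ with
\[
K\le\exp(C_*n/c^3)
\]
that have the following properties.
\begin{enumerate}
\item $f$ is $C_*$-bi-Lipschitz in the quasihyperbolic metrics.
\item There is an arc $\gamma\subset D$ such that $\ell(\vartheta)\ge e^{\kappa n}\ell(\gamma)$ whenever $\vartheta$ has the same end points as $\gamma$ and is a quasihyperbolic geodesic of $D$, or the image of a quasihyperbolic geodesic of $G$.
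\end{enumerate}
\end{thm}

Fixing $c$ and letting $n\to\infty$, we see that \cite[Theorems 1.3--1.6]{GHW} do not hold as stated. No result of that paper is used here. The uniformity hypothesis cannot be relaxed to inner uniformity either.

\begin{thm}\label{t4}
For every $n\ge C_*$ there are a $C_*$-inner uniform domain $G\subset\R^n$ and a $(1+e^{-\kappa n})$-quasiconformal mapping $f:G\to D$ with properties {\rm(1)} and {\rm(2)} of Theorem \ref{t3}.
\end{thm}

We do not determine the best values of $\kappa$ and $C_*$. Nor do we estimate the dependence on $K$ in Theorem \ref{t1}, whose proof uses Theorem \ref{A} in finitely many low dimensions.

\subsection{Outline of the proof}
We extend $f:G\to D$ to the part of the hyperbolic space $\HH^{n+1}$ lying deep over $G$. To do so, we push harmonic measure forward by $f$ and take a centerpoint, in the spirit of the barycentric extension of Douady and Earle \cite{DE}. On balls of bounded radius, the extension is an isometry up to an additive error of order
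\begin{equation}\label{delta}
\delta=\frac{\log K}{n}+3\sqrt{\frac{\log n}{n}}\,.
\end{equation}
This is Theorem \ref{local}. It takes the place of Reshetnyak's stability theorem \cite{Re}, whose constants depend on $n$. Its starting point is the comparison of spherical volumes used by Bian and Cui \cite{BC}, who trace it to Kloeckner.

Next we follow a boundary point of $\HH^{n+1}$ through these approximate isometries along a uniform curve from $x$ to $y$. The point drifts by $O(\delta c^3|x-y|)$, which accounts for the exponent $3$. If the drift is small compared with $|x-y|$, then $k_D$ obeys the same logarithmic bound as in a uniform domain, and the Gehring-Hayman inequality follows. In a fixed dimension, the passage from local to global rigidity in uniform domains goes back to Martio and Sarvas \cite{MS}; see also Trotsenko \cite{Tr}.

The examples are thin neighborhoods of a graph whose vertices point in almost orthogonal directions. They are inspired by V\"ais\"al\"a's broken tubes \cite{V2}. The tubes are bent by osculating M\"obius transformations, a device familiar from the Ahlfors-Weill extension \cite{AW}.

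\smallskip
\noindent\textbf{Structure.} Section \ref{s2} collects elementary facts. Section \ref{s3} contains the drift argument, with Theorem \ref{local} taken for granted. The main results are proved in Section \ref{s4}, and Theorem \ref{local} in Section \ref{s5}.

\smallskip
\noindent\textbf{Notations.} The letter $C$, and the constants implicit in $O(\cdot)$, $\lesssim$, $\gtrsim$ and $\asymp$, are absolute. In particular they do not depend on $n$, $K$ or $c$. Open Euclidean balls are written $B(x,r)$, and linear maps carry the operator norm.

\section{Preliminaries}\label{s2}

\subsection{List of reserved constants}
\begin{enumerate}
\item $\delta$ is given by \eqref{delta}. If $\delta$ is small, then $n$ is large.
\item $T_0\ge80$ is a large absolute constant (Section \ref{s5}), $T_1=20(T_0+21)+21$ and $T_2=T_1+21$.
\item $\delta_0>0$ is a small absolute constant (Theorem \ref{local}).
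\item $C_0$ is the absolute constant of Lemma \ref{match}.
\item $\delta_1\in(0,\delta_0]$ is a small absolute constant, chosen after those above.
\end{enumerate}

\subsection{Quasigeodesics}
Put $j_D(x,y)=\log\big(1+|x-y|/\min\{d_D(x),d_D(y)\}\big)$. Since $d_D$ is $1$-Lipschitz, every curve $\alpha\subset D$ with end point $x$ satisfies
\begin{equation}\label{e1}
\ell(\alpha)\le d_D(x)\big(e^{\ell_k(\alpha)}-1\big).
\end{equation}
Hence $|\log(d_D(x)/d_D(y))|\le j_D(x,y)\le k_D(x,y)$. Integration along a segment gives
\begin{equation}\label{e2}
k_D(x,y)\le 2|x-y|/d_D(x)\le1\qquad\text{if }|x-y|\le d_D(x)/2.
\end{equation}

The next lemma is essentially due to Gehring and Osgood \cite{GO}. We include the proof to make the constant explicit.

\begin{lem}\label{GOlem}
Suppose that $k_D\le A(j_D+1)$, where $A\ge1$, and put $a=4Ac_0$. Then every $c_0$-quasigeodesic $\vartheta$ with end points $x,y$ satisfies $\ell(\vartheta)\le a^{Ca}|x-y|$.
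\end{lem}

\begin{proof}
Write $d=d_D$. Using \eqref{e2} when $j_D\le\log(3/2)$, we get $k_D\le4Aj_D$. Thus $\ell_k(\vartheta[u,v])\le aj_D(u,v)$ for all $u,v\in\vartheta$. We claim that
\begin{equation}\label{e3}
\ell(\vartheta[x,u])\le4a^2d(u)\qquad\text{if $d\le d(u)$ on $\vartheta[x,u]$.}
\end{equation}
Let $r_i=2^{-i}d(u)$ and $u_0=u$. For $i\ge1$ let $u_i$ be the first point of $\vartheta$ with $d(u_i)\ge r_i$. If $\vartheta[u_{i+1},u_i]$ has length $l>0$, then $d\le r_i$ on it and $d\ge r_i/2$ at its end points. Therefore $l/r_i\le a\log(1+2l/r_i)\le a\sqrt{2l/r_i}$, so $l\le2a^2r_i$. Summing gives \eqref{e3}. The same holds with $y$ in place of $x$.

Let $r=|x-y|$. If $2r\le\max\{d(x),d(y)\}$, then \eqref{e1} and \eqref{e2} give $\ell(\vartheta)\le2c_0e^{c_0}r$. If $d\le2r$ on $\vartheta$, then \eqref{e3}, applied from both sides at a maximum of $d$, gives $\ell(\vartheta)\le16a^2r$. In the remaining case let $u,v$ be the first and last points where $d=2r$. By \eqref{e3}, the arcs $\vartheta[x,u]$ and $\vartheta[v,y]$ have length at most $8a^2r$. Hence $j_D(u,v)\le\log(8a^2+2)$, and \eqref{e1} gives $\ell(\vartheta[u,v])\le2r(8a^2+2)^a$.
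\end{proof}

\begin{lem}\label{fixed}
Theorem \ref{A} holds for $c_0$-quasigeodesics, with $b=b(n,K,c,c_0)$.
\end{lem}

\begin{proof}
Uniform domains are Gromov hyperbolic in the quasihyperbolic metric \cite[Theorem 3.6]{BHK}, and quasiconformal mappings are quasi-isometries for this metric \cite[Theorem 3]{GO}, both quantitatively. By the quasi-isometric invariance of hyperbolicity and the stability of quasigeodesics \cite[III.H.1.7, III.H.1.9]{BH}, $\vartheta$ lies within $k_D$-distance $R=R(n,K,c,c_0)$ of a geodesic $\alpha$ with the same end points.

Parametrize both curves by quasihyperbolic length, so that $\ell(\vartheta)=\int d_D(\vartheta(s))\,ds$ and $\ell(\alpha)=\int d_D(\alpha(t))\,dt$. Put $l=\min\{1,\ell_k(\alpha)\}$ and
\[
E=\{(s,t):k_D(\vartheta(s),\alpha(t))\le R+1\}.
\]
The sections of $E$ with $s$ fixed have measure at least $l$. Those with $t$ fixed have measure at most $2c_0(R+1)l$. On $E$ we have $d_D(\vartheta(s))\le e^{R+1}d_D(\alpha(t))$. Integration over $E$ gives $\ell(\vartheta)\le2c_0(R+1)e^{R+1}\ell(\alpha)$, and Theorem \ref{A} applies to $\alpha$.
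\end{proof}

\subsection{Hyperbolic space}
Let $\HH=\R^n\times(0,\infty)$, with hyperbolic distance $\varrho$ and boundary $\Sp=\R^n\cup\{\infty\}$. For $q=(z,h)\in\HH$, let $\sigma_q(x,y)$ be the angle at $q$ between the rays to $x,y\in\Sp$. Then $(\Sp,\sigma_q)$ is a round unit sphere, conformal to $\R^n$ away from $\infty$. With $R_q(x)=(h^2+|x-z|^2)^{1/2}$ we have
\begin{equation}\label{chord}
\sin\frac{\sigma_q(x,y)}2=\frac{h|x-y|}{R_q(x)R_q(y)},\qquad
\sin\frac{\sigma_q(x,\infty)}2=\frac h{R_q(x)}.
\end{equation}

The Busemann functions $\beta_y(q)=\log(R_q(y)^2/h)$ and $\beta_\infty(q)=-\log h$ are $1$-Lipschitz. Let $v_y$ be the unit vector at $q$ pointing to $y$, and let $q_1=\exp_q(v_y)$. If $q'=\exp_q(tv)$ with $|v|=1$, then
\begin{align}
e^{\beta_y(q')-\beta_y(q)}&=\cosh t-\langle v,v_y\rangle\sinh t\label{bus1}\\
&=\frac{\cosh\varrho(q',q_1)-e^{-1}\cosh\varrho(q',q)}{\sinh1},\label{bus2}
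\end{align}
where the second line follows from the law of cosines.

By \eqref{chord}, for $\zeta\ne\zeta'$ the quantity $\beta_\zeta(p)+\beta_{\zeta'}(p)+2\log\sin(\sigma_p(\zeta,\zeta')/2)$ does not depend on $p$. It is therefore at most $\beta_\zeta(p')+\beta_{\zeta'}(p')$ for every $p'$. Since $\varrho(p',p'')\ge\beta_{\zeta'}(p')-\beta_{\zeta'}(p'')$, we obtain
\begin{equation}\label{horo}
\varrho(p',p'')\ge\big[\beta_\zeta(p)-\beta_\zeta(p')\big]+\big[\beta_{\zeta'}(p)-\beta_{\zeta'}(p'')\big]+2\log\sin\frac{\sigma_p(\zeta,\zeta')}2.
\end{equation}

The \emph{depth} of $q=(z,h)$ over a domain $G$ is $\dep_G(q)=\log(d_G(z)/h)$ if $z\in G$, and $-\infty$ otherwise. If $q'=(z',h')$ and $\varrho(q,q')\le20$, then $|z-z'|\le h\sinh20$ and $h'\le e^{20}h$. Hence
\begin{equation}\label{depth}
\dep_G(q')\ge\dep_G(q)-21\qquad\text{if $\dep_G(q)\ge21$ and $\varrho(q,q')\le20$.}
\end{equation}

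\section{Transport of boundary points along uniform curves}\label{s3}

\subsection{Main result}
In this section $f:G\to D$ is a $K$-quasiconformal mapping between proper subdomains of $\R^n$.

\begin{thm}\label{global}
If $G$ is $c$-uniform and $\delta\le\delta_1c^{-3}$, then $k_D\lesssim c\,\big(j_D+\log(2c)\big)$.
\end{thm}

The proof uses the following local result, which is established in Section \ref{s5}.

\begin{thm}\label{local}
Suppose that $\delta\le\delta_0$. There is a map $F:\{\dep_G\ge T_1\}\to\HH$ with the following properties at every $q=(x,h)$ with $\dep_G(q)\ge T_2$.
\begin{enumerate}
\item[(a)] $|\varrho(Fq',Fq'')-\varrho(q',q'')|\lesssim\delta$ for all $q',q''$ within distance $4$ of $q$.
\item[(b)] If $\varrho(p,Fq)=1$, then $\varrho(p,Fq')\lesssim\delta$ for some $q'$ with $\varrho(q,q')\le2$.
\item[(c)] $\varrho\big(Fq,(f(x),d_D(f(x)))\big)\lesssim\dep_G(q)$.
\item[(d)] $f(B(x,h))\subset B\big(f(x),d_D(f(x))/2\big)$.
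\end{enumerate}
\end{thm}

\subsection{Auxiliary lemmas}
Assume $\delta\le\delta_1$, and fix such a map $F$.

\begin{defn}
Let $\dep_G(q)\ge T_2$. A pair $(y,\zeta)\in\Sp\times\Sp$ is \emph{matched at $q$} if
\[
\big|\beta_\zeta(Fq')-\beta_\zeta(Fq)-\beta_y(q')+\beta_y(q)\big|\le C_0\delta\qquad\text{whenever }\varrho(q,q')\le2.
\]
\end{defn}

\begin{lem}\label{match}
For a suitable absolute constant $C_0$, every $y$ is matched at $q$ with some $\zeta$, and every $\zeta$ with some $y$.
\end{lem}

\begin{proof}
Write $q_1$ for the point at distance $1$ from $q$ towards $y$, and $p_1$ for the point at distance $1$ from $Fq$ towards $\zeta$. Given $y$, let $\zeta$ be the end point of the ray from $Fq$ through $Fq_1$. Given $\zeta$, apply (b) to $p_1$, and let $y$ be the end point of the ray from $q$ through the resulting point. In both cases (a) gives $\varrho(Fq_1,p_1)\lesssim\delta$.

If $\varrho(q,q')\le2$, then by (a) the distances from $Fq'$ to $Fq$ and $p_1$ agree, up to $O(\delta)$, with those from $q'$ to $q$ and $q_1$. Now use \eqref{bus2} at $q$ and at $Fq$, noting that $e^{\beta_y(q')-\beta_y(q)}\ge e^{-2}$.
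\end{proof}

\begin{lem}\label{unique}
Suppose that $(y,\zeta)$ is matched at $q$, that $(y',\zeta')$ is matched at $q'$, and that $\varrho(q,q')\le1$. Then $\sigma_{q'}(y,y')\lesssim\delta+\sigma_{Fq'}(\zeta,\zeta')$.
\end{lem}

\begin{proof}
Let $q''=\exp_{q'}(v)$ with $|v|=1$. Then
\[
\beta_y(q'')-\beta_y(q')=\beta_\zeta(Fq'')-\beta_\zeta(Fq')+O(\delta),
\]
and likewise for $(y',\zeta')$. By \eqref{bus1} at $Fq'$, the two right-hand sides differ by $O(\delta+\sigma_{Fq'}(\zeta,\zeta'))$. By \eqref{bus1} at $q'$, the same bound holds for $|\langle v,v_y-v_{y'}\rangle|$. As $v$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{drift}
Let $q=(z,h)$, $y\in\R^n$ and $R=R_q(y)$. If $\sigma_q(y,y')\le\eta\le h/R$, then $y'\in\R^n$,
\[
|y-y'|\le\eta R^2/h\qquad\text{and}\qquad|\beta_y(q)-\beta_{y'}(q)|\le2\eta R/h.
\]
\end{lem}

\begin{proof}
Put $R'=R_q(y')\in(0,\infty]$. The second formula in \eqref{chord} gives $|h/R-h/R'|\le\eta/2$, that is, $|R/R'-1|\le\eta R/(2h)\le1/2$. This yields $R'\le2R$ and the second estimate. The first formula in \eqref{chord} then yields the first estimate.
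\end{proof}

\subsection{Proof of Theorem \ref{global}}
By (d), \eqref{e1} and \eqref{e2}, points at a sufficiently small absolute $k_G$-distance have images at $k_D$-distance at most $1$. Subdividing a geodesic gives
\begin{equation}\label{coarse}
k_D(f(x),f(y))\lesssim k_G(x,y)+1.
\end{equation}
Fix $x,y\in G$. By \eqref{e2} and \eqref{coarse}, we may assume $d_G(x),d_G(y)\le2|x-y|$.

Let $\gamma:[0,L]\to G$ be a $c$-uniform curve from $x$ to $y$, parametrized by length, and put
\[
s(t)=\min\{t+d_G(x),\,L-t+d_G(y)\}.
\]
For $t\le L/2$ we have $t\le c\,d_G(\gamma(t))$ and $d_G(x)-t\le d_G(\gamma(t))$, and the symmetric estimates hold for $t\ge L/2$. Hence $s(t)\le3c\,d_G(\gamma(t))$. The two expressions defining $s$ agree at some $t_*\in[0,L]$, where $s$ attains its maximum $s_*\le3c|x-y|$. With $\Lambda_x=\log(s_*/d_G(x))$ and $\Lambda_y=\log(s_*/d_G(y))$, integration gives
\begin{equation}\label{kG}
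k_G(x,y)\le3c(\Lambda_x+\Lambda_y).
\end{equation}

Lift $\gamma$ to $q(t)=(\gamma(t),h(t))$, where $h(t)=e^{-T_2}s(t)/(3c)$. Then $\dep_G(q(t))\ge T_2$. Put $t_0=0$ and $t_{i+1}=\min\{t_i+h(t_i)/2,\,t_*\}$, stopping when $t_m=t_*$. Write $q_i,s_i,h_i$ for the values at $t_i$. Except in the last step, $s_{i+1}/s_i=1+e^{-T_2}/(6c)$. Therefore
\begin{equation}\label{steps}
\varrho(q_{i-1},q_i)\le1,\qquad m\lesssim c\Lambda_x+1,\qquad\sum_{l\le i}s_l\lesssim cs_i.
\end{equation}

By Lemma \ref{match}, choose $\zeta$ so that $(x,\zeta)$ is matched at $q_0$. Put $x_0=x$, and for $i\ge1$ choose $x_i$ so that $(x_i,\zeta)$ is matched at $q_i$. Lemma \ref{unique} gives $\sigma_{q_i}(x_{i-1},x_i)\lesssim\delta$.

We show by induction that $|x_i-x|\le s_i$. Suppose that this holds for all indices below $i$. For $1\le l\le i$ we then have $R_{q_l}(x_{l-1})\le3s_l\lesssim ch_l$. Since $\delta c\le\delta_1$, Lemma \ref{drift} applies and gives
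\begin{equation}\label{one}
|x_l-x_{l-1}|\lesssim\delta cs_l,\qquad|\beta_{x_l}(q_l)-\beta_{x_{l-1}}(q_l)|\lesssim\delta c.
\end{equation}
By \eqref{steps}, $|x_i-x|\lesssim\delta c^2s_i$, which closes the induction if $\delta_1$ is small. For $x_*=x_m$ we get $|x_*-x|\lesssim\delta c^3|x-y|$, and so
\begin{equation}\label{quarter}
|x_*-x|\le|x-y|/4.
\end{equation}

Add the matching conditions for the steps from $q_{i-1}$ to $q_i$. Using \eqref{steps} and \eqref{one}, together with $\beta_{x_*}(q_m)\ge\log h_m$ and $\beta_x(q_0)=\log h_0$, we obtain
\begin{equation}\label{gain}
\beta_\zeta(Fq_m)-\beta_\zeta(Fq_0)=\beta_{x_*}(q_m)-\beta_x(q_0)+O(m\delta c)\ge\tfrac12\Lambda_x-1.
\end{equation}

The same construction, started from $y$, gives a pair $(y_*,\zeta')$ matched at $q_*=q(t_*)$ that satisfies the analogues of \eqref{quarter} and \eqref{gain}. Thus $|x_*-y_*|\ge|x-y|/2$, while $R_{q_*}(x_*),R_{q_*}(y_*)\le3s_*$. By \eqref{chord},
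\[
\sigma_{q_*}(x_*,y_*)\gtrsim\frac{|x-y|}{cs_*}\gtrsim c^{-2}.
\]
As $\delta\le\delta_1c^{-2}$, Lemma \ref{unique} gives $\sigma_{Fq_*}(\zeta,\zeta')\gtrsim c^{-2}$. Now \eqref{horo} and \eqref{gain} yield
\[
\varrho(Fq(0),Fq(L))\ge\tfrac12(\Lambda_x+\Lambda_y)-C\log(2c).
\]

On the other hand, $q(0)$ and $q(L)$ have depth $T_2+\log(3c)$. The distance formula in $\HH$ gives $\varrho\big((u,d_D(u)),(v,d_D(v))\big)\le2j_D(u,v)+\log2$ for $u,v\in D$. By (c), it follows that
\[
\Lambda_x+\Lambda_y\lesssim j_D(f(x),f(y))+\log(2c).
\]
Together with \eqref{coarse} and \eqref{kG}, this proves the theorem.\qed

\section{Proofs of the main results}\label{s4}

\subsection{The dimension-free inequalities}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $\kappa\le\delta_1/2$. If $n\ge C_*c^6\log(2c)$ and $C_*$ is large, then $\delta\le\delta_1c^{-3}$. By Theorem \ref{global}, Lemma \ref{GOlem} applies with $A\lesssim c\log(2c)$, and this gives the explicit estimate. For the remaining values of $n$, both $n$ and $K$ are bounded in terms of $c$, and Lemma \ref{fixed} applies.
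\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Use Theorem \ref{t2} if $n\ge\kappa^{-1}c^3\log K$, and Lemma \ref{fixed} for the finitely many other values of $n$.
\end{proof}

\subsection{Bending a thin tube}
The \emph{linear dilatation} of a diffeomorphism at a point is the ratio of the largest to the smallest singular value of its differential. If it is at most $H$ everywhere, the mapping is $H^{n-1}$-quasiconformal. Write $\R^n=\mathbb C\times\R^{n-2}$, and let $t(z)$ be the first real coordinate of $z$.

\begin{lem}\label{bend}
Let $A(z)=(1+\lambda)z+(w_0,0)$, where $\lambda\in\R$, $w_0\in\mathbb C$, $|\lambda|+|w_0|\le a$, and $a$ is smaller than an absolute constant. There is a smooth map $g:B(0,2)\to\R^n$ such that:
\begin{enumerate}
\item $g(z)=z$ if $t(z)\le1/3$, and $g(z)=A(z)$ if $t(z)\ge2/3$;
\item $Dg=I+O(a)$;
\item at distance $r$ from the first coordinate axis, the linear dilatation of $g$ is $1+O(ar^2)$.
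\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1/3]$ and $\chi=1$ on $[2/3,\infty)$. For $|s|\le2$, put $\varphi(s)=s+\chi(s)(\lambda s+w_0)$ and $\nu=\varphi''(s)/(2\varphi'(s))$. Define
\[
M_s(s+w,\xi)=\Big(\varphi(s)+\varphi'(s)\frac{w-\bar\nu(|w|^2+|\xi|^2)}{\Delta},\ \frac{|\varphi'(s)|\,\xi}{\Delta}\Big),
\]
where $\Delta=|1-\nu w|^2+|\nu|^2|\xi|^2$. This is a M\"obius transformation of $\R^n$ extending $m_s(s+w)=\varphi(s)+\varphi'(s)w/(1-\nu w)$.

The function $\varphi(s)-s$ and its first three derivatives are $O(a)$. Hence $DM_s-I$ and $D^2\partial_sM_s$ are $O(a)$ on $B(0,2)$, where $D$ denotes differentiation in $z$. The constants do not depend on $n$, because $\xi$ enters the formula only through $\xi$ and $|\xi|^2$.

We have $m_s(s)=\varphi(s)$, $m_s'(s)=\varphi'(s)$ and $m_s''(s)=\varphi''(s)$. Differentiating the first two identities in $s$ shows that $\partial_sm_s$ and $\partial_sm_s'$ vanish at the point $s$. At points of $\mathbb C\times\{0\}$, the differential $DM_s$ is multiplication by $m_s'$ on $\mathbb C$ and by $|m_s'|$ on $\R^{n-2}$. Thus $\partial_sM_s$ and $D\partial_sM_s$ vanish at $(s,0)$, and Taylor's formula gives
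\[
|\partial_sM_s(z)|\lesssim a|z-(s,0)|^2.
\]

Put $g(z)=M_{t(z)}(z)$. Then (1) holds. Moreover $Dg=DM_s+\partial_sM_s\otimes dt$ at $s=t(z)$, and $DM_s$ is a conformal matrix. This gives (2) and (3).
\end{proof}

\subsection{The examples}

\begin{prop}\label{example}
There are absolute constants $\theta_0,\kappa_0,n_0>0$ with the following property. If $n\ge n_0$ and $e^{-\kappa_0n}\le a\le\theta\le\theta_0$, then there is a diffeomorphism $f:G\to D$ between bounded domains in $\R^n$ such that:
\begin{enumerate}
\item $G$ is $O(1/a)$-uniform and $O(1/\theta)$-inner uniform;
\item $f$ has linear dilatation $1+O(a\theta^2)$;
\item $f$ is $O(1)$-bi-Lipschitz in the quasihyperbolic metrics;
\item there is an arc $\gamma\subset D$ with $\ell(\vartheta)\gtrsim e^{\kappa_0n}\ell(\gamma)$ for all $\vartheta$ as in Theorem \ref{t3}{\rm(2)}.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: two realizations of a graph.}
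Let $N=\lceil e^{4\kappa_0n}\rceil$, so that $a\ge N^{-1/4}$. Let $e_1$ be the first basis vector and $\Pi$ the orthogonal projection onto $e_1^\perp$. Choose $5N$ unit vectors $u_{i,k}\in e_1^\perp$, indexed by $\mathbb Z/5\times\mathbb Z/N$, whose pairwise inner products have absolute value at most $1/10$. For small $\kappa_0$ they can be chosen one at a time, since each excludes at most the fraction $0.99^{(n-2)/2}$ of the unit sphere of $e_1^\perp$. Any four distinct ones satisfy
\begin{equation}\label{riesz}
\Big|\sum\alpha_lu_l\Big|^2\ge\frac12\sum\alpha_l^2.
\end{equation}

Let $J$ be an integer, large in terms of $N$ and $a$. The graph has vertices $v=(j,k)$ with $0\le j\le J$ and $0\le k\le2^j$. Such a vertex has \emph{level} $j(v)=j$, \emph{abscissa} $x(v)=k2^{-j}$ and \emph{direction} $u(v)=u_{j\bmod5,\,k\bmod N}$. Edges join $(j,k)$ to $(j,k+1)$ and to $(j+1,2k)$. The level of an edge is the smaller level of its end points. A \emph{cell} is a vertex or a closed edge.

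Put $\rho_j=N^{-j/(2J)}$. For large $J$ we have $1-a\le\rho_{j+1}/\rho_j\le1$. For a vertex $v$ of level $j$, define
\[
X(v)=a\,x(v)e_1+2^{-j}u(v),\qquad X'(v)=N^{-1}x(v)e_1+\rho_j2^{-j}u(v),
\]
and extend $X$ and $X'$ affinely over the edges. Write $r_j=2^{-j}$ for $X$, and $r_j=\rho_j2^{-j}$ for $X'$. In both cases $r_j/3\le r_{j+1}\le r_j/2$. By \eqref{riesz}, every point $z$ in the image of a cell of level $j$ satisfies
\begin{equation}\label{norm}
r_j/6\le|\Pi z|\le r_j.
\end{equation}

We claim that, in both realizations,
\begin{equation}\label{sep}
\text{disjoint cells of levels $j\le j'$ have images at distance at least $r_j/10$.}
\end{equation}
For $j'\ge j+4$ this follows from \eqref{norm}. Otherwise all the vertices involved have levels between $j$ and $j+4$. If their directions are distinct, \eqref{riesz} gives the lower bound $r_j/6$. If not, a vertex of the first cell and a vertex of the second have the same level, and their abscissas differ by at least $N2^{-j-1}$. The $e_1$-coordinates on the two cells then differ by at least $N^{-1}(N/2-2)2^{-j}\ge r_j/4$. This proves \eqref{sep}.

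By \eqref{riesz}, the $X$-image of an edge of level $j$ has length $\asymp2^{-j}$, and two such segments with a common end point make an angle $\gtrsim1$.

\smallskip
\emph{Step 2: the domain $G$.}
For a vertex $v$ let $P_v=B(X(v),\theta2^{-j(v)})$. For an edge $E=vw$ of level $j$, remove from $X(E)$ the parts in the concentric balls $\frac12P_v$ and $\frac12P_w$. Let $P_E$ be the open $\varepsilon\theta2^{-j}$-neighborhood of the remaining segment. By the bound on angles, the absolute constant $\varepsilon\le1/4$ can be fixed so that
\begin{equation}\label{angle}
|z-z'|\gtrsim|z-X(v)|+|z'-X(v)|\gtrsim\theta2^{-j(v)}
\end{equation}
whenever $z\in P_E$, $z'\in P_{E'}$, and $E\ne E'$ are edges at $v$.

Let $G$ be the union of these convex \emph{pieces}. Call two pieces \emph{adjacent} if they coincide or have the form $P_v,P_E$ with $v\in E$. Consider two pieces of levels $j\le j'$. If they are adjacent, they contain a common ball $B(o,R)$ with $R\asymp\theta2^{-j}$ and with $o$ on the image of the graph. If not, their distance is $\gtrsim\theta2^{-j}$, by \eqref{sep} and \eqref{angle}, provided that $\theta_0$ is small. Also $d_G\gtrsim\theta2^{-j}$ on the image of every cell of level $j$.

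Let $z,z'$ lie in pieces of levels $j\le j'$. Suppose first that the pieces are adjacent. Put $z_t=z+t(o-z)$ and $z_t'=z'+t(o-z')$. By convexity, $d_G(z_t),d_G(z_t')\ge tR$ for $0\le t\le1$. For $t=\min\{1,2|z-z'|/R\}$ we have $|z_t-z_t'|\le tR/2$. Hence the polygon $z,z_t,z_t',z'$ is an $O(1/\theta)$-uniform curve.

Suppose next that the pieces are not adjacent, so that $\theta2^{-j}\lesssim|z-z'|$. Choose vertices $v,v'$ of the corresponding cells, and put $s=\max\{2^{-j},|x(v)-x(v')|\}$. Let $i$ be the largest integer with $2^{-i}\ge s$. Join $z$ by a segment to the center of the ball that its piece shares with $P_v$, and continue along the graph to $X(v)$. Then climb to level $i$, passing from $(l,k)$ to $(l-1,\lfloor k/2\rfloor)$ along at most two edges at each step. Do the same from $z'$, and join the two resulting vertices by at most three edges of level $i$.

This curve has length $\lesssim s$. Each of its points of level $l$ is within length $O(2^{-l})$ of an end point. Together with the lower bounds for $d_G$ above, this gives the first uniformity condition with constant $O(1/\theta)$. Comparing $e_1$-coordinates gives $a|x(v)-x(v')|\le|z-z'|+O(\theta2^{-j})$. Hence $s\lesssim|z-z'|/a$, and $G$ is $O(1/a)$-uniform.

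Define $\psi$ on $G$ to be $x(v)$ on each $P_v$, and interpolate on each $P_E$ by a monotone function of the coordinate along $X(E)$ with slope $O(1)$. Then $\psi$ is locally $O(1)$-Lipschitz. Every curve $\alpha\subset G$ from $z$ to $z'$ therefore satisfies $s\lesssim\ell(\alpha)+2^{-j}\lesssim\ell(\alpha)/\theta$. This proves (1).

\smallskip
\emph{Step 3: the mapping.}
Put $A_v(z)=X'(v)+\rho_{j(v)}(z-X(v))$. For an edge $E=vw$ of level $j$, the differential of $A_v^{-1}A_w$ is the scalar $\rho_{j(w)}/\rho_{j(v)}=1+O(a)$. This map displaces $X(w)$ by
\[
\Big(\frac1{N\rho_{j(v)}}-a\Big)\big(x(w)-x(v)\big)e_1+\Big(\frac{\rho_{j(w)}}{\rho_{j(v)}}-1\Big)2^{-j(w)}u(w)=O(a2^{-j}),
\]
because $1/(N\rho_{j(v)})\le N^{-1/2}\le a$. Conjugate by a similarity that takes $X(v),X(w)$ to $(0,0),(1,0)$ and makes the translation part of $A_v^{-1}A_w$ lie in $\mathbb C\times\{0\}$. Apply Lemma \ref{bend}, return to the original coordinates, and compose with $A_v$.

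This gives a smooth map $f_E$ on a ball containing $P_v\cup P_E\cup P_w$. It equals $A_v$ on $P_v$ and $A_w$ on $P_w$, and has linear dilatation $1+O(a\theta^2)$ on $P_E$. Since $Df_E=\rho_j(I+O(a))$ on the ball, $f_E$ is injective and
\begin{equation}\label{close}
|A_v^{-1}f_E(z)-z|\lesssim a|z-X(v)|\qquad\text{for either end point $v$ of $E$.}
\end{equation}

The maps $A_v|_{P_v}$ and $f_E|_{P_E}$ fit together to form a local diffeomorphism $f$ on $G$. It is injective on the union of two adjacent pieces. By \eqref{angle} and \eqref{close}, the pieces of two edges with a common vertex have disjoint images. By \eqref{close}, the image of a piece of level $j$ lies within $O(\theta\rho_j2^{-j})$ of the $X'$-image of its cell. So \eqref{sep} shows that pieces of disjoint cells have disjoint images. Thus $f$ is a diffeomorphism onto a domain $D$, and (2) holds.

On a piece of level $j$, \eqref{norm} gives $|\Pi z|\asymp2^{-j}$ and $|\Pi f(z)|\asymp\rho_j2^{-j}$. In particular the line $\R e_1$ misses $G$ and $D$, so $d_G(z)\le|\Pi z|$ and $d_D(f(z))\le|\Pi f(z)|$. It follows that $B(z,d_G(z)/2)$ and $f^{-1}\big(B(f(z),d_D(f(z))/2)\big)$ meet only pieces of levels $j+O(1)$. On these pieces all singular values of $Df$ are $\asymp\rho_j$.

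The preimage of a shortest segment from $f(z)$ to $\partial D$ must leave $B(z,d_G(z)/2)$. Hence $d_D(f(z))\gtrsim\rho_jd_G(z)$. The same argument for $f^{-1}$ gives the reverse inequality, and (3) follows.

\smallskip
\emph{Step 4: the short curve.}
Let $z=X(J,0)$ and $z'=X(J,2^J)$. Let $\gamma$ be the $f$-image of the polygon from $z$ to $z'$ formed by the $2^J$ edges of level $J$. Then $\ell(\gamma)\lesssim\rho_J=N^{-1/2}$.

The path from $z$ to $z'$ through level $0$ has $2J+1$ edges, so $k_G(z,z')\lesssim J/\theta$. By (3), the curve $f^{-1}(\vartheta)$ has quasihyperbolic length $\lesssim J/\theta$. On pieces of level greater than $2\log_2J$ we have $d_G\lesssim J^{-2}$. The part of $f^{-1}(\vartheta)$ in these pieces therefore has length $\lesssim1/(J\theta)$, which is less than $a/2$ for large $J$.

Since $|z-z'|\ge a$, a part of length at least $a/2$ lies in pieces of level $j\le2\log_2J$. For large $J$, all these levels have $\rho_j\ge1/2$. Consequently $\ell(\vartheta)\gtrsim a\ge N^{-1/4}$, and (4) follows.
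\end{proof}

\begin{proof}[Proofs of Theorems \ref{t3} and \ref{t4}]
For Theorem \ref{t3}, take $a=\theta=C/c$ in Proposition \ref{example}, with $C$ so large that $G$ is $c$-uniform. This choice is admissible when $c\ge C_*$ and $n\ge C_*\log c$, and it gives $K\le(1+O(c^{-3}))^{n-1}$. For Theorem \ref{t4}, take $\theta=\theta_0$ and $a=e^{-\kappa_0n}$, which gives $K\le\exp(O(ne^{-\kappa_0n}))$. Both theorems follow with $\kappa\le\kappa_0/2$ and $C_*$ large.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{s5}

Throughout this section $\delta\le\delta_0$. Up to the end of Lemma \ref{inverse}, the implicit constants do not depend on $T_0$.

\subsection{Preparation for the proof}
Let $\omega_q$ be the volume of $(\Sp,\sigma_q)$, normalized to have total mass $1$. Let $B_q(x,t)$ be the open $\sigma_q$-cap with center $x$ and radius $2\arctan e^t$. The caps $B_q(x,0)$ are the \emph{$q$-hemispheres}. If $q=(z,h)$, then $B_q(z,t)=B(z,e^th)$. By M\"obius invariance, it follows that
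\begin{equation}\label{shift}
B_q(x,t)=B_{q'}(x,t+\varrho(q,q'))\qquad\text{if $q'$ lies on the ray from $q$ to $x$.}
\end{equation}
We have $\omega_q(B_q(x,t))=\Phi(t)$, where
\[
\Phi(t)=\int_{-\infty}^t\cosh^{-n}s\,ds\Big/\int_{-\infty}^\infty\cosh^{-n}s\,ds .
\]
For $s\ge0$, the addition formula for $\cosh$ gives
\begin{equation}\label{Phi}
\Phi(-t-s)\le\Phi(-t)\cosh^{-n}s\quad(t\ge0),\qquad\Phi(t+s)\le e^{ns}\Phi(t)\quad(t\in\R).
\end{equation}
Also $\cosh^{-n}\delta\le e^{-n\delta^2/3}\le n^{-3}$, so $\Phi(-\delta)\le n^{-3}$.

For a Borel set $E\subset\Sp$, put $\tau_q(E)=\Phi^{-1}(\omega_q(E))\in[-\infty,\infty]$. For a compact subset $E$ of an open set $U\subset\Sp$, let $\capa(U,E)$ be the infimum of $\int|\nabla\phi|^n$, divided by the area of the unit sphere of $\R^n$. The infimum is over Lipschitz functions $\phi$ with compact support in $U$ and $\phi=1$ on $E$. This capacity is conformally invariant, and
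\[
\capa\big(B_q(x,t),\overline{B_q(x,s)}\big)=(t-s)^{1-n}\qquad(s<t).
\]
Taking the minimum of two test functions shows that
\begin{equation}\label{subadd}
\capa(U\cap U',E\cap E')\le\capa(U,E)+\capa(U',E').
\end{equation}

\begin{lem}\label{iso}
Let $p,p'\in\HH$, and let $E$ be a Borel set with $0<\omega_p(E)<1$.
\begin{enumerate}
\item $|\tau_p(E)-\tau_{p'}(E)|\le\varrho(p,p')$.
\item If $E$ is compact and $\capa(U,E)\le t^{1-n}$ with $t>0$, then $\tau_p(U)\ge\tau_p(E)+t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x$ be the end point of the ray from $p$ through $p'$. The density of $\omega_{p'}$ with respect to $\omega_p$ at $y$ is $e^{-n(\beta_y(p')-\beta_y(p))}$. By \eqref{bus1}, it decreases as $\sigma_p(x,y)$ increases. Among sets of given $\omega_p$-measure, the cap centered at $x$ therefore has the largest $\omega_{p'}$-measure. Now use \eqref{shift}, and then interchange $p$ and $p'$.

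(2) Symmetric decreasing rearrangement on the round sphere $(\Sp,\sigma_p)$ does not increase $\int|\nabla\phi|^n$ for nonnegative Lipschitz $\phi$; see \cite[Chapter 7]{Ba}. Hence $\capa(U,E)$ is at least the capacity of two concentric caps with the volumes of $U$ and $E$. That capacity is $(\tau_p(U)-\tau_p(E))^{1-n}$.
\end{proof}

We use the following standard properties of $f$ and $f^{-1}$; see \cite{V1}. They belong to $W^{1,n}_{\rm loc}$, preserve null sets, obey the change of variables formula, and satisfy the distortion inequality $|Df|^n\le K|J_f|$ almost everywhere. Consequently they multiply capacities by at most $K$. Put
\[
H=(2K)^{1/(n-1)}=1+O(\delta).
\]

\subsection{Centers}

\begin{defn}
A point $q\in\HH$ is a \emph{center of $p\in\HH$ for $f$} if $\omega_p(f(B\cap G))\ge1/(3n)$ for every $q$-hemisphere $B$.
\end{defn}

A center exists whenever $\dep_D(p)\ge0$. Indeed, the measure $\mu(E)=\omega_p(f(E\cap G))$ then has mass at least $1/2$, and it vanishes on round $(n-1)$-spheres. Identify $\Sp$ with the unit sphere of $\R^{n+1}$. Rado's centerpoint theorem \cite{Ra} provides a point $m$ such that every closed half-space containing $m$ carries at least the fraction $1/(n+2)$ of the mass. Since $\mu$ has no atoms, $|m|<1$. In the Klein model, $m$ represents a point $q$ whose hemispheres are cut out by the hyperplanes through $m$. This point is a center of $p$.

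\smallskip
\noindent\textbf{Standing Assumptions.} \emph{In Lemmas \ref{decay}--\ref{inverse}, $q=(z,h)$ is a center of $p=(z',h')$ for $f$, and $T_0\le T\le\dep_G(q)$.}
\smallskip

Define $\mu$ as above, and put
\[
u(E)=\Phi^{-1}(\mu(E)),\qquad W=\overline{B(z,e^{T/5}h)},\qquad r=2\arctan e^{-T/5}.
\]
Every $q$-hemisphere $B$ has $1/(3n)\le\mu(B)\le1-1/(3n)$, and so $|u(B)|\le\delta$. We have $W=\{x:\sigma_q(x,\infty)\ge r\}$, whereas $\Sp\setminus G$ lies within $\sigma_q$-distance $2e^{-T}$ of $\infty$. For $T_0$ large and $x\in W$, the $\sigma_q$-cap of radius $r/2$ about $x$ therefore lies in $G$ and contains $B_q(x,-T/4)$.

\begin{lem}\label{decay}
The inequality $u(B_q(x,-t))\le3\delta-t/H$ holds for $x\in\Sp$ and $0\le t\le T/4$. For $x\in W$ it holds for all $t\ge0$.
\end{lem}

\begin{proof}
Put $U_s=B(z,e^sh)$, so that $U_T\subset G$. Lemma \ref{iso}(2), applied to the image of $(U_{T/2},\overline{U_0})$, gives $u(U_{T/2})\ge T/(2H)-\delta\ge T/4$. Hence $\mu(\Sp\setminus U_{T/2})\le\Phi(-T/4)$.

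If $t/H\le2\delta$, the assertion follows from $u(B_q(x,0))\le\delta$. Let $2H\delta<t\le T/4$, and put
\[
U=B_q(x,0)\cap U_T,\qquad E=\overline{B_q(x,-t)}\cap\overline{U_{T/2}}.
\]
By \eqref{subadd}, $\capa(U,E)\le t^{1-n}+(T/2)^{1-n}\le2t^{1-n}$. Thus $\capa(f(U),f(E))\le(t/H)^{1-n}$, and Lemma \ref{iso}(2) gives $u(E)\le\delta-t/H$. By \eqref{Phi},
\[
\mu(B_q(x,-t))\le\Phi(\delta-t/H)+\Phi(-T/4)\le2\Phi(\delta-t/H)\le\Phi(2\delta-t/H).
\]
For $x\in W$ and $t>T/4$, combine the case $t=T/4$ with Lemma \ref{iso}(2) for the image of $\big(B_q(x,-T/4),\overline{B_q(x,-t)}\big)$.
\end{proof}

\begin{lem}\label{lip}
If $\varrho(p,p')\le10$ and $q'$ is a center of $p'$ for $f$, then $\varrho(q,q')\le\varrho(p,p')+O(\delta)$.
\end{lem}

\begin{proof}
Let $x$ be the end point of the ray from $q$ through $q'$, and let $t=\min\{\varrho(q,q'),20\}$. By \eqref{shift}, the cap $B=B_q(x,-t)$ contains a $q'$-hemisphere. Hence $\tau_{p'}(f(B\cap G))\ge-\delta$. Lemmas \ref{iso}(1) and \ref{decay} give
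\[
-\delta-\varrho(p,p')\le u(B)\le3\delta-t/H.
\]
Thus $t\le H(\varrho(p,p')+4\delta)<20$, and so $t=\varrho(q,q')$.
\end{proof}

\subsection{From volumes to distances}
Let $g$ be the norm of the differential of $f:(G,\sigma_q)\to(\Sp,\sigma_p)$, and put $g=0$ outside $G$. For $x\in W$ and a unit tangent vector $v$ of $(\Sp,\sigma_q)$ at $x$, put
\[
L(v,\theta)=\int_0^\theta g(\exp_x(sv))\,ds.
\]
For almost every $v$, this bounds $\sigma_p\big(f(x),f(\exp_x(sv))\big)$ for all $s\le\theta$, provided that the arc of length $\theta$ stays in $G$. We give the directions $v$ the uniform probability measure.

\begin{lem}\label{rays}
For $x\in W$ and $0<\theta\le\pi/2+\delta$, we have $\|L(\cdot,\theta)\|_{L^n}\le\int_0^\theta(4/s)^{C\delta}\,ds$.
\end{lem}

\begin{proof}
The mean of $g^n$ over the cap $B$ of radius $\theta$ about $x$ is at most $K\mu(B)/\omega_q(B)$. If $\theta\ge\pi/2$, this is at most $2K$. Otherwise $B=B_q(x,-t)$ with $0<t\le\log(2/\theta)$, and Lemma \ref{decay} and \eqref{Phi} give the bound $K\exp\big(n(3\delta+t(1-1/H))\big)$. As $4/\theta\ge2$, in both cases the mean is at most $(4/\theta)^{C\delta n}$.

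Let $m(s)$ be the mean of $g^n$ over the sphere of radius $s$ about $x$, and let $I=[(1-1/n)\theta,\theta]$. The polar density $\sin^{n-1}s$ is at most $(\sin\theta/\cos\delta)^{n-1}$ on $[0,\theta]$. By the concavity of the sine, it is at least $e^{-1}\sin^{n-1}\theta$ on $I$. Therefore
\[
\frac1{|I|}\int_Im(s)\,ds\le en(\cos\delta)^{1-n}(4/\theta)^{C\delta n}\le(4/\theta)^{C'\delta n},
\]
with $C'$ absolute. By H\"older's inequality, the function $v\mapsto\int_Ig(\exp_x(sv))\,ds$ has $L^n$-norm at most $\int_I(4/s)^{C'\delta}ds$. Apply this with $(1-1/n)^i\theta$ in place of $\theta$ for all $i\ge0$, and sum by Minkowski's inequality.
\end{proof}

The argument for the first part of the next lemma is close to \cite[Lemmas 3.1 and 3.2]{BC}. The second part shows that taking centers for $f$ and for $f^{-1}$ are almost inverse operations.

\begin{lem}\label{inverse}
\begin{enumerate}
\item $B(z',e^{T/20}h')\subset f(W)$. In particular $\dep_D(p)\ge T/20$.
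\item If $p'$ is a center of $q$ for $f^{-1}$, then $\varrho(p,p')\lesssim\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x\in W$. By Lemma \ref{rays}, the $L^n$-mean of $\sigma_p(f(x),f(\cdot))$ over the cap of radius $r/2$ about $x$ is $\lesssim r^{1/2}$. Suppose that $x'\in W$ and $\sigma_q(x,x')\le r/4$. The caps of radius $r/2$ about $x$ and $x'$ both contain the cap of radius $r/4$ about $x$, which has at least $2^{-n}$ times their volume. Averaging the triangle inequality over this smaller cap gives $\sigma_p(f(x),f(x'))\lesssim r^{1/2}$.

Any two points of $\partial W$ are joined within $\partial W$ by boundedly many such steps. So $\partial f(W)=f(\partial W)$ lies in a $\sigma_p$-cap $Z$ of radius $O(e^{-T/10})$, which is less than $1/2$ for large $T_0$. The connected set $\Sp\setminus Z$ meets $f(W)$, because $\omega_p(f(W))\ge1/(3n)>\Phi(-\delta)\ge\omega_p(Z)$. Hence
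\begin{equation}\label{onto}
\Sp\setminus Z\subset f(W).
\end{equation}
In particular $\infty\in Z$. By \eqref{chord}, $Z$ misses $B(z',e^{T/20}h')$ when $T_0$ is large.

(2) Let $\zeta\in\Sp\setminus Z$. By \eqref{onto}, $\zeta=f(x)$ with $x\in W$. Put $\theta=\pi/2+\delta$. We discard three sets of points $y=\exp_x(sv)$.

First, the points with $s>\theta$ have $\omega_q$-measure at most $\Phi(-\delta)\le n^{-3}$.

Second, Lemma \ref{rays} gives $\|L(\cdot,\theta)\|_{L^n}\le\pi/2+O(\delta)$. By Chebyshev's inequality, for a suitable absolute $C_1$, the directions with $L(v,\theta)>\pi/2+C_1\delta$ have measure at most $e^{-n\delta}\le n^{-3}$.

Third, consider the directions whose arc of length $\theta$ leaves $G$. Such an arc comes within $2e^{-T}$ of $\infty$, so $r\le\sigma_q(x,\infty)\le2$. By the spherical sine rule, the angle $\alpha$ between $v$ and the direction to $\infty$ satisfies $\sin\alpha\le2e^{-T}/\sin r\le1/2$. These directions have measure at most $2^{1-n}$.

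The discarded sets have total measure less than $1/(3n)$. Almost every other point $y$ lies in $G$ and satisfies $\sigma_p(f(y),\zeta)\le\pi/2+C_1\delta$. Since $p'$ is a center of $q$ for $f^{-1}$, the cap $\{\sigma_p(\cdot,\zeta)>\pi/2+C_1\delta\}$ contains no $p'$-hemisphere.

Use the Klein model with origin $p$, and let $m$ represent $p'$. The cap just mentioned is $\{\xi:\langle\xi,\zeta\rangle<-\sin(C_1\delta)\}$, while $\{\xi:\langle\xi,\zeta\rangle<\langle m,\zeta\rangle\}$ is a $p'$-hemisphere. Hence $\langle m,\zeta\rangle\ge-C_1\delta$ for every $\zeta\notin Z$. If $m\ne0$, some such $\zeta$ makes an angle at most $\pi/3$ with $-m$. Thus $|m|\le2C_1\delta$, and $\varrho(p,p')=\operatorname{artanh}|m|\lesssim\delta$.
\end{proof}

\subsection{Final proof of Theorem \ref{local}}
For every $q$ with $\dep_G(q)\ge0$, choose a center $Fq$ of $q$ for $f^{-1}$. For every $p$ with $\dep_D(p)\ge0$, choose a center $F^*p$ of $p$ for $f$. The preceding lemmas apply to $f^{-1}$ as well as to $f$.

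Call $q$ \emph{good} if $\dep_G(q)\ge T_1$ and $\dep_D(Fq)\ge T_0$. If $q$ is good, Lemma \ref{inverse}(2) for $f^{-1}$ gives
\begin{equation}\label{FF}
\varrho(F^*Fq,q)\lesssim\delta.
\end{equation}
By \eqref{depth}, $\dep_G(F^*Fq)\ge\dep_G(q)-21\ge T_0$. Lemma \ref{inverse}(1) for $f$ then improves the assumed depth to
\begin{equation}\label{deep}
\dep_D(Fq)\ge(\dep_G(q)-21)/20\ge T_0+21.
\end{equation}

We show that every point of depth at least $T_1$ is good. Suppose that $q$ is good, $\varrho(q,q')\le10$ and $\dep_G(q')\ge T_1$. Lemma \ref{lip} for $f^{-1}$ gives $\varrho(Fq,Fq')\le11$, so $q'$ is good by \eqref{deep} and \eqref{depth}. It therefore suffices to check that, for fixed $x\in G$, the point $q=(x,h)$ is good for small $h$.

Let $B=B(f(x),e^{-T_0-1}d_D(f(x)))$. For small $h$ we have $\omega_q(\Sp\setminus f^{-1}(B))<1/(3n)$, so every $Fq$-hemisphere meets $B$. This forces $Fq$ to lie in the Euclidean half-ball over $B$, where the depth over $D$ is at least $T_0$. Thus $q$ is good.

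Now let $q=(x,h)$ have depth at least $T_2$. By \eqref{depth}, all points within distance $4$ of $q$ are good.

(a) Lemma \ref{lip} for $f^{-1}$ gives $\varrho(Fq',Fq'')\le\varrho(q',q'')+O(\delta)\le9$. The same lemma for $f$ gives $\varrho(F^*Fq',F^*Fq'')\le\varrho(Fq',Fq'')+O(\delta)$. With \eqref{FF}, this is the reverse inequality.

(b) By \eqref{deep} and \eqref{depth}, the point $q'=F^*p$ is defined. Lemma \ref{lip} and \eqref{FF} give $\varrho(q,q')\le1+O(\delta)\le2$. Hence $\dep_G(q')\ge T_1$, and Lemma \ref{inverse}(2) gives $\varrho(Fq',p)\lesssim\delta$.

(c), (d) Write $Fq=(z',h')$ and $T'=\dep_D(Fq)$. Apply Lemma \ref{inverse}(1) to $f^{-1}$, first with $T=T_0$ and then with $T=T'$. This gives
\[
f(B(x,h))\subset\overline{B(z',e^{T_0/5}h')}\qquad\text{and}\qquad T'\le20\dep_G(q).
\]
By \eqref{deep}, $d_D(z')=e^{T'}h'\ge10e^{T_0/5}h'$, which proves (d). It also follows that $|f(x)-z'|\lesssim h'$ and $1\le d_D(f(x))/h'\le2e^{T'}$, which proves (c).\qed

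\end{document}
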